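# Depinning and loss of phase coherence in the weakly frustrated 2D XY model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a weak magnetic field destroys the phase stiffness of the 2D XY model, with its cosine interaction, at temperatures that tend to zero with the frustration $f$. Let $\lambda=\ln(1/f)$. There is an absolute constant $\alpha$ such that, for small $f$ and $T\le\lambda^{-\alpha}$, the helicity modulus of every sufficiently large torus is at most $\lambda^\alpha f/T$. If also $T\ge\lambda^\alpha\sqrt f$, it is exactly zero in the thermodynamic limit. No commensurability or vortex ordering is assumed. Temperatures above $\lambda^{-\alpha}$ are not covered.

---

Josephson junction arrays and thin superconducting films in a perpendicular field are often described by phase only models, in which a flux $f$ per plaquette forces a density $f$ of vortices onto a grid. The superfluid response then depends on whether the grid can hold the vortices in place. Teitel and Jayaprakash [1] argued from commensurability that the transition temperature vanishes with $f$.

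Much of the evidence comes from the lattice Coulomb gas. Simulations by Franz and Teitel [2] show a depinning transition at $T_p\propto f$, above which the vortex lattice floats and the stiffness is zero. Hattel and Wheatley [3] found the same behavior in the XY model at $f=1/56$. By analogy with the Coulomb gas, they argued that its helicity modulus vanishes at any positive temperature as $f\to0$. Alba, Pelissetto and Vicari [4] supported this with scaling arguments and further simulations. The rigorous low temperature theory, from Fröhlich and Spencer [5] to recent scaling limits [6], concerns $f=0$. We know of no published proof that a weak field removes the stiffness below the zero field transition.

The analogy is not automatic. In the XY model vortices are coupled to spin waves, the energy of a core is not convex, and a moving core meets a barrier of order one, far above the temperatures of interest.

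In this paper we prove depinning directly for the XY model. On an $L\times L$ torus with $fL^2$ an integer, let

$$H=-\sum_e\cos v_e,\qquad v=\nabla\theta-A,\qquad \operatorname{curl}A=2\pi f. \tag{1}$$

Bonds are oriented along $e_1$ and $e_2$. The holonomies of $A$ are arbitrary, so periodic, antiperiodic and twisted boundary conditions are all included. A uniform twist $a\in\mathbb R^2$ adds $a_1$ to $v$ on horizontal bonds and $a_2$ on vertical bonds. With $F=-\ln Z$, the helicity modulus is

$$\Upsilon=\frac{T}{L^2}\,\frac{\partial^2F}{\partial a_1^2}\Big|_{a=0}. \tag{2}$$

**Theorem 1.** *There are absolute constants $\alpha,f_0>0$ such that, for $0<f<f_0$, $0<T\le\lambda^{-\alpha}$ and $L\ge f^{-11}$,*

$$\Upsilon\le\lambda^\alpha f/T. \tag{3}$$

**Theorem 2.** *If $0<f<f_0$ and $\lambda^\alpha\sqrt f\le T\le\lambda^{-\alpha}$, then $\Upsilon\to0$ as $L\to\infty$, uniformly in the boundary twist.*

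Theorem 2 allows the flux to depend on $L$ and tend to $f$, so $f$ may be irrational. Theorem 1 is an upper bound; $\Upsilon$ is nonnegative at the twist that minimizes $F$.

Write $\beta=1/T$. The symbols $c$, $C$ and $\lesssim$ involve absolute constants. By $\tilde O(X)$ we mean a quantity bounded in modulus by $\lambda^CX$, with $C$ independent of $\alpha$. We choose $\alpha$ large and then $f_0$ small. Since $\Upsilon\le1$, we may assume $T\ge\lambda^\alpha f$. Both theorems rest on one estimate.

**Proposition.** *Let $Q$ be a square of side $R=\lceil f^{-5}\rceil$ with arbitrary fixed boundary phases, and let $F_Q(a)$ be minus the logarithm of its partition function. For every unit vector $u$,*

$$\partial_u^2F_Q\le\tilde O(\beta^2f)\,R^2. \tag{4}$$

To deduce Theorem 1, pack the torus with such squares and condition on all spins outside their interiors. The second derivative of $F$ is the mean of the conditional second derivative minus a variance. Each of the $O(L^2/R+LR)$ remaining bonds contributes at most $\beta$, and (3) follows.

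The proof of (4) is a discrete version of the displacement argument for the continuum plasma [7]. A twist of size $2\pi f$ is compensated by moving every vortex one lattice spacing. We show that this motion is nearly smooth when $T\gg f$.

Our first step is to write the model as a mixture of convex ones, in the spirit of the Gaussian mixtures of Ref. [8]. Put $\delta=1/\lambda$. The parabola tangent to $1-\cos v$ at $t$ is

$$P_t(v)=\tfrac12(v-c_t)^2+g_t,\qquad c_t=t-\sin t,\qquad g_t=\tfrac12(1-\cos t)^2 .$$

It satisfies

$$P_t(v)-(1-\cos v)=(v-t)^2\eta(t,v),\qquad \eta=\int_0^1(1-s)\,[1-\cos(t+s(v-t))]\,ds. \tag{5}$$

Let $\chi(t)$ be an even periodic cutoff, smooth on scale $\delta$, which is $0$ for $|t|\le\delta/2$ and $1$ for $3\delta/4\le|t|\le\pi$. On its support $\eta\gtrsim\delta^2$, because a fixed fraction of the values $s\le1/2$ keep the argument at distance $\delta/4$ or more from $2\pi\mathbb Z$.

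We add one more label, $t=*$, with

$$P_*(v)=1-\cos v+y(v)^4,\qquad y(v)=\vartheta(v/\delta)\,(v^2/2-1+\cos v)^{1/4}.$$

Here $\vartheta$ is a smooth even cutoff, $0$ on $[-1,1]$ and $1$ outside $[-2,2]$. Let $d\gamma$ be a unit mass at $*$ plus $\sqrt\beta\,\chi(t)\,dt$ on $[-\pi,\pi]$. Define

$$\mathcal N(v)=e^{\beta(1-\cos v)}\sum_{n\in\mathbb Z}\int d\gamma(t)\,e^{-\beta P_t(v+2\pi n)},\qquad U_t=P_t+T\ln\mathcal N .$$

Then, exactly,

$$e^{-\beta(1-\cos v)}=\sum_n\int d\gamma(t)\,e^{-\beta U_t(v+2\pi n)}. \tag{6}$$

The two parts of $\mathcal N$ are

$$\sum_ne^{-[\beta^{1/4}y(v+2\pi n)]^4}\quad\text{and}\quad\int\chi(v+\sqrt Tx)\,e^{-x^2\eta(v+\sqrt Tx,\,v)}\,dx .$$

Hence $c\le\mathcal N\lesssim1/\delta$ and $|\mathcal N^{(j)}|\lesssim\beta^{j/4}\delta^{-C}$ for $j\le3$. For large $\alpha$ this gives

$$U_t(v)=\tfrac12(v-c_t)^2+g_t+V_t(v),\qquad |V_t^{(j)}|\lesssim\delta^{4-j}\quad(0\le j\le3), \tag{7}$$

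where $c_*=g_*=0$ and $V_*$ is even.

Apply (6) to each bond of $Q$ with an interior endpoint, and take principal values on the boundary bonds. A bond with $t_e\ne*$ is called a *mark*. Now

$$v=\nabla\theta-A+2\pi n,\qquad \operatorname{curl}v=2\pi(\nu-f),$$

where $\nu=\operatorname{curl}n$ is the vorticity. Absorbing integer gradients into $\theta$ makes the interior phases real variables. Given $Y=(t,\nu)$, they have the convex weight $\exp[-\beta\sum U_{t_e}(v_e)]$. Call its integral $e^{-W(Y)}$. The law of $Y$ is proportional to $e^{-W}$ relative to $\prod d\gamma$ and counting measure.

The second step controls the response of these convex models. We use Langevin dynamics [9] and a small contrast expansion, as in Ref. [10]. Let $k(z)=(1+|z|)^{-2}$, and let $\|\cdot\|$ be the essential supremum over time and noise.

**Lemma 1.** *In a square of side at most $R$, let $\varphi$ be bounded, vanish on the boundary, and solve $\partial_t\varphi=-\nabla^*(\nabla\varphi+J)$ for all real times. If $\|J_e\|\le w(e)+C\delta^2\|\nabla_e\varphi\|$, then $\|\nabla\varphi\|\lesssim k*w$.*

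*Proof.* The mixed second gradient of the free lattice heat kernel is $\lesssim(1+t)^{-2}e^{-c|z|/\sqrt{1+t}}$. Use images up to times of order the squared side, and the spectral gap afterwards. The time integral of the modulus of the Dirichlet version is then $\lesssim k$. Duhamel's formula gives $\|\nabla\varphi\|\lesssim k*(w+\delta^2\|\nabla\varphi\|)$. This can be iterated, since $k*k\lesssim\lambda k$ and $\delta^2\lambda\ll1$. ∎

Consider bond potentials $\mathcal U_e$ with $|\mathcal U_e''-1|\lesssim\delta^2$ and $|\mathcal U_e'''|\lesssim1$, depending on parameters $p_i$. Say that these parameters have *weights* $w_i(e)$ if

$$\Big|\partial_v^l\prod_{i\in I}\partial_{p_i}\,\mathcal U_e\Big|\lesssim\prod_{i\in I}w_i(e)$$

for nonempty sets $I$ with $2\le l+|I|\le3$. A twist of size $|a|$ has weight $|a|$ and may be used more than once. Put $\omega_i=k*w_i$.

Differentiate the stationary solution of $d\theta=-\nabla^*\mathcal U'(v)\,dt+\sqrt{2T}\,dB$ at fixed noise. Lemma 1 gives

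$$\|\partial_1v\|\lesssim\omega_1,\qquad \|\partial_1\partial_2v\|\lesssim k*(\omega_1\omega_2).$$

Differentiating $\partial_1W=\beta\sum\langle\partial_1\mathcal U_e\rangle$ then yields

$$|\partial_1\partial_2W|\lesssim\beta\sum_ew_1\omega_2,\qquad |\partial_1\partial_2\partial_3W|\lesssim\beta\sum_e\omega_1\omega_2\omega_3. \tag{8}$$

Similarly, changing the boundary phases by $\varphi(z)$ changes the mean of a 1-Lipschitz function of $v_e$ by $\lesssim\sum_zk(e-z)|\varphi(z)|$.

The third step shows that marks are about as sparse as the vortices that the field requires. The iteration over scales resembles local laws for Coulomb gases [11]. Write $\bar v=\mathbb E(v\mid Y)$ and $D=f^{-2}$.

**Lemma 2.** *With probability at least $1-f^{200}$, the following hold. All $|\bar v_e|\le4$ and all $|\nu|\le3$. Every vortex not touching $\partial Q$ has a marked side. Every square of side $r$ at distance at least $D$ from $\partial Q$ contains $\tilde O(1+fr^2)$ marks.*

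*Proof.* Given the phases, the pairs $(t_e,n_e)$ are independent. By (5) and the form of $P_*$, the probability that some unmarked bond has $|v_e|>3\delta$, or some mark has $|v_e-t_e|>\delta/10$, is at most $e^{-\lambda^2}$. Given $Y$, the Brascamp–Lieb inequality [12] bounds the variance of $v_e$ by $CT$. The Markov and Chebyshev inequalities therefore give, with probability at least $1-f^{201}$,

$$|\bar v_e|\le4\delta\ \text{ if }t_e=*,\qquad |\bar v_e-t_e|\le\delta/5\ \text{ otherwise}. \tag{9}$$

This implies all the assertions except the count.

Suppose $Y'$ arises from $Y$ by erasing marks and making bounded changes of $\nu$, at $N$ places in all. With the same probability, every such $Y'$ satisfies

$$W(Y')\ge W(Y)-C\lambda N. \tag{10}$$

Indeed, a specified change violates (10) with probability at most $(2\pi\sqrt\beta\,e^{-C\lambda})^N$, and there are only $f^{-O(N)}$ specifications. Fix $Y$ obeying (9) and (10).

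Put

$$m=\bar v-c_t,\qquad \zeta=v-\bar v,\qquad \epsilon_e=m_e^2+\delta^2\,1(t_e\ne*),\qquad \mathcal E(B)=\sum_{e\in B}\epsilon_e .$$

By (9), $\epsilon_e\lesssim1$. On a mark $m_e=\sin t_e+O(\delta/5)$, so $m_e^2+g_{t_e}\gtrsim\delta^2$.

We need a bound on the asymmetry of $\zeta$. Drive with the same noise the field $\zeta^0$ that has no marks, no vortices, no flux and zero boundary values. Its law is even. The potential of $\zeta-\zeta^0$ solves the equation of Lemma 1, with $J$ equal to $V_t'(v)-V_*'(\zeta^0)$ minus its mean. Here $\|J\|\lesssim\delta^2(\sqrt\epsilon+\|\zeta-\zeta^0\|)$, so

$$q_e:=|\mathbb E(V_*'(\zeta_e)\mid Y)|\lesssim\delta^4\,(k*\sqrt\epsilon)(e). \tag{11}$$

Call a square $B$ of side $r$ admissible if its distance $d$ from $\partial Q$ is at least $10r$. Let

$$\Omega(B)=1+r^2(f+1/d),\qquad M=1+\max_{B\text{ admissible}}\mathcal E(B)/\Omega(B).$$

For admissible $B$, the concentric square $B_s$ of side $s\ge r$ satisfies

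$$\mathcal E(B_s\cap Q)\lesssim\lambda M(s/r)^2\Omega(B). \tag{12}$$

For $s\le d/20$ this follows from the definition. For larger $s$, a Whitney decomposition gives the bound $CM(fs^2+\lambda s)$, which suffices.

In (11), apply Young's inequality to the sources in $B_{4r}$. Sum the other sources dyadically, using Cauchy–Schwarz and (12). This gives

$$\sum_{B_{2r}}q_e^2\lesssim\delta^8\lambda^3M\,\Omega(B). \tag{13}$$

We now build a competitor by the averaging method of Ref. [13]. We may assume $r\ge C\lambda^6$, since otherwise $\mathcal E(B)\lesssim\lambda^{12}$. In $B_{2r}\setminus B$ choose a concentric layer of width comparable to $r/\lambda^6$ whose energy is $\lesssim\lambda^{-6}\mathcal E(B_{2r})$. Let $\xi$ fall linearly from 1 to 0 across it.

Cover $B_{2r}$ by overlapping strips of width about $f^{-1/2}$, at most two meeting at a point. Take a partition of unity $\xi_j$ on them with gradients $O(\sqrt f)$. On strip $j$, a Landau gauge provides a unimodular $\psi_j$ with covariant gradient $O(\sqrt f)$. With $z_j$ independent and uniform in the unit disc, set

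$$\Psi=(1-\xi)\,e^{i\mathbb E(\theta\mid Y)}+\xi\sum_j\xi_jz_j\psi_j .$$

On bonds meeting $\{\xi>0\}$, let $m'$ be the principal value of $\nabla\arg\Psi-A$. Then

$$|m'|\lesssim\min(1,\Gamma/|\Psi|),\qquad \Gamma=|\nabla\xi|+|\bar v|\,1_{\rm layer}+\sqrt f .$$

Also $\mathbb P(|\Psi|\le s)\lesssim s^2$, because $\Psi$ has bounded density where $\xi\ge1/4$ and $|\Psi|\ge1/2$ elsewhere. The mean of $m'^2$ is thus $\lesssim\lambda\Gamma^2$. Since $\bar v^2\lesssim\lambda^2\epsilon$, some choice of the $z_j$ has

$$\sum m'^2\lesssim\lambda^{-3}\mathcal E(B_{2r})+\lambda^7+\lambda fr^2. \tag{14}$$

On these bonds erase the marks and replace $v$ by $m'+\zeta$. This is a deterministic shift into a new sector $Y'$. Every old or new vortex involved borders a mark or a bond with $|m'|\ge1$, so $N\lesssim\lambda^2\mathcal E(B_{3r})+\sum m'^2$. Jensen's inequality and (7) give

$$T\,[W(Y')-W(Y)]\le\sum\mathbb E\big[U_*(m'+\zeta)-U_t(v)\mid Y\big]\le\sum\big(m'^2-c\,\epsilon+Cq^2\big).$$

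On unmarked bonds we used $|\mathbb E[V_*(m+\zeta)-V_*(\zeta)]|\le q|m|+C\delta^2m^2$, and the same bound for $m'$. On marks we used $|V|\lesssim\delta^4$ and $m^2+g_t\gtrsim\delta^2$.

Combining this with (10) and (12)–(14) gives

$$\mathcal E(B)\lesssim(\lambda^{-2}M+\lambda^{12})\,\Omega(B).$$

Hence $M\lesssim\lambda^{12}$. The number of marks is at most $\lambda^2\mathcal E$, and large squares can be subdivided. ∎

The fourth step moves the vortices. Rather than analyze their cores, we move nearby marks together, as Richthammer does for hard particles [14].

Let $\rho=f^{-1/2}\lambda^{-C_1}$. Let $b(z)$ be $\lambda^2$ times a smooth cutoff that is $1$ for $|z|\le\rho$ and $0$ for $|z|\ge2\rho$. Link each pair of marks at displacement $z$ independently with probability $1-e^{-b(z)}$, and include the links in $Y$. Call the connected components *molecules*.

Let $\mathcal G$ be the event that the conclusions of Lemma 2 hold and all pairs within distance $\rho$ are linked. Its probability exceeds $1-f^{100}$. Let $\Lambda$ be the square of points at distance at least $2D$ from $\partial Q$. From now on we consider only molecules within distance 10 of $\Lambda$.

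Take $C_1$ large. Then on $\mathcal G$ no chain of links crosses a square of side $f^{-1/2}$ near $\Lambda$. Each molecule therefore has $\tilde O(1)$ marks and lies at distance at least $\rho$ from all other marks.

For $s\in\{\pm e_1,\pm e_2\}$, let $\tau_i^s$ translate molecule $i$ by $s$, together with its labels, links and adjacent vortices. Write $\Delta_i^s\Phi=\Phi\circ\tau_i^s-\Phi$. These moves commute and preserve the reference measure. Up to terms invariant under them, the effective Hamiltonian is

$$\mathcal W=W+\sum b(z),$$

where the sum runs over pairs of marks in different molecules. All the deterministic estimates below hold within a bounded number of moves of $\mathcal G$.

A move changes $t$ and $n$ on $\tilde O(1)$ bonds. Interpolating linearly between the old and new potentials gives a parameter with weight $O(1)$ on those bonds. By Lemma 2 and the separation of molecules, at every point

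$$\sum_j\omega_j=\tilde O(f)\quad\text{once the nearest molecule is omitted}. \tag{15}$$

Therefore (8), and the smoothness of $b$, give

$$\sum_{j\ne i}|\Delta_j^s\Delta_i^{s'}\mathcal W|=\tilde O(\beta f),\qquad |\partial_a\Delta_i^{s'}\mathcal W|=\tilde O(\beta). \tag{16}$$

The term $j=i$ will be controlled by translation invariance.

Call a bond *deep* if it lies at distance at least $f^{-4}$ from $\partial Q$. Call a molecule deep if its lexicographically first mark is deep. Let $s^\perp$ be $s$ rotated by $\pi/2$, and let $\Theta^s$ move all molecules by $s$ and add the twist $2\pi fs^\perp$. We claim that, for 1-Lipschitz $\Phi$ and bonds $e$ at distance $\gtrsim f^{-4}$ from $\partial Q$,

$$\langle\Phi(v_{e+s})\rangle_{\Theta^sY}=\langle\Phi(v_e)\rangle_Y+\tilde O(f^2). \tag{17}$$

The same holds if the potentials at one molecule are interpolated as above and translated along.

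To prove this take $s=e_1$; the other directions are alike. The curl constraint gives the identity

$$v(\cdot-e_1)-v=-\nabla\big[v_1(\cdot-e_1)\big]+2\pi\big[f-\nu(\cdot-e_1)\big]\,1_{\rm vertical},$$

where $v_1(z)$ is the value on the bond from $z$ to $z+e_1$. In $\Lambda$, the last term is exactly the change of $2\pi n+a$ made by $\Theta^s$.

Let $v'$ be the field after $\Theta^s$, driven by the same noise, and put $\varphi=\theta'-\theta$. Then in $\Lambda$

$$v'-v(\cdot-e_1)=\nabla\big[\varphi+v_1(\cdot-e_1)\big].$$

Lemma 1 gives $\|\nabla\varphi\|=\tilde O(1)$, and $\varphi$ vanishes on $\partial Q$. Also $\langle|v_1|\rangle=\tilde O(1)$. So the bracket has mean modulus $\tilde O(D)$ on $\partial\Lambda$.

Inside $\Lambda$, the fields $v'$ and $v(\cdot-e_1)$ have the same potentials and the same curl. Their conditional laws given $\partial\Lambda$ differ only through these boundary values. The boundary estimate after (8) bounds the difference of means by $\tilde O(Df^4)$, which proves (17).

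Now let $i$ be deep. The difference $\Delta_i^{s'}W$ is $\beta$ times an integral of $\tilde O(1)$ expectations of the type in (17). The link term is exactly translation invariant. Up to $\tilde O(\beta f^2)$, the value of $\Delta_i^{s'}\mathcal W$ at $\tau_i^sY$ therefore equals its value at $\Theta^{-s}\tau_i^sY$. In that configuration $i$ is unmoved, all other molecules are moved by $-s$, and the twist is $-2\pi fs^\perp$.

Expand in these separate changes. The link term is additive. By (8) and (15), with twist weight $O(f)$, the remainder for $W$ is bounded by

$$C\beta\sum_e\omega_i\Big[\sum_{j\ne l}\omega_j\omega_l+\lambda f\sum_j\omega_j+\lambda^2f^2\Big]=\tilde O(\beta f^2),$$

where $j,l\ne i$. Hence

$$\Delta_i^s\Delta_i^{s'}\mathcal W=\sum_{j\ne i}\Delta_j^{-s}\Delta_i^{s'}\mathcal W-2\pi f\,s^\perp\!\cdot\partial_a\Delta_i^{s'}\mathcal W+\tilde O(\beta f^2). \tag{18}$$

In particular, the diagonal term is also $\tilde O(\beta f)$, which is at most 1.

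Put $\kappa_s=u\cdot s^\perp/2$, so that $\kappa_{-s}=-\kappa_s$ and $\sum_s\kappa_ss^\perp=u$. Let $D_i=\sum_s\kappa_s\Delta_i^s$. Summing (18) gives

$$\Big(\sum_jD_j+2\pi f\partial_u\Big)D_i\mathcal W=\tilde O(\beta f^2).$$

Next let $G=\partial_uW$, and let $G_0$ be the contribution of the deep bonds. By (17), $\Theta^s$ changes $G_0$ by $\tilde O(\beta f^2R^2+\beta R)$. The same expansion gives

$$\Big(\sum_jD_j+2\pi f\partial_u\Big)G_0=\tilde O(\beta f^2R^2).$$

There are $\tilde O(fR^2)$ molecules. Only $O(fR^2)$ bonds and $\tilde O(f^2R^2)$ molecules are not deep, and (8), (15) and (16) bound their contributions. Adding the two identities with the appropriate factors, we obtain

$$\Big(\sum_{i\text{ deep}}D_i+2\pi f\partial_u\Big)^2\mathcal W=\tilde O(\beta f^3R^2). \tag{19}$$

It remains to convert (19) into a variance bound. Let $\mathcal G^+$ consist of the configurations at most one move from $\mathcal G$. Define

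$$S(X)=\sum_s\kappa_s\sum_{(Y,i)}e^{\mathcal W(X)-\mathcal W(Y)},$$

where the inner sum runs over $Y\in\mathcal G^+$ and deep $i$ with $\tau_i^sY=X$. A change of variables gives

$$\mathbb ES=0,\qquad \mathbb E(SG)=\mathbb E\Big(1_{\mathcal G^+}\sum_{i\text{ deep}}D_iG\Big).$$

In $S^2$, substitute $X=\tau_i^s\tau_j^{s'}Z$. This gives

$$\mathbb ES^2=\sum_{s,s'}\kappa_s\kappa_{s'}\,\mathbb E\sum_{i,j}\exp\big[\Delta_i^s\Delta_j^{s'}\mathcal W(Z)\big]. \tag{20}$$

The sum is restricted by two conditions: $\tau_j^{s'}Z\in\mathcal G^+$ with $i$ deep there, and $\tau_i^sZ\in\mathcal G^+$ with $j$ deep there.

All the exponents are bounded by 1, so $Z\notin\mathcal G$ contributes $O(R^4f^{100})$. For $Z\in\mathcal G$ the conditions say simply that $i$ and $j$ are deep, except for $O(R)$ diagonal terms at the edge of the deep region. Expand the exponential. The constant term cancels because $\sum\kappa_s=0$, and (16) and (18) bound the quadratic remainder. Thus

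$$\mathbb ES^2=\mathbb E\Big(1_{\mathcal G}\sum_{i,j\text{ deep}}D_iD_j\mathcal W\Big)+\tilde O(\beta^2f^3R^2).$$

Finally, $\partial_u^2F_Q=\mathbb E\,\partial_u^2W-\operatorname{Var}G+O(\beta R)$, the last term coming from boundary bonds. Also $|\partial_u^2W|\lesssim\beta\lambda R^2$ for every $Y$. Since $\operatorname{Var}(2\pi fG+S)\ge0$,

$$(2\pi f)^2\partial_u^2F_Q\le\mathbb E\Big[1_{\mathcal G}\Big(\sum_{i\text{ deep}}D_i+2\pi f\partial_u\Big)^2\mathcal W\Big]+\tilde O(\beta^2f^3R^2).$$

Together with (19), this proves the Proposition and Theorem 1. ∎

We turn to Theorem 2. The idea is that of Kosterlitz, Thouless and Nelson [15]: a stiffness much smaller than $T$ cannot confine vortices. A related count of charge positions is used for the sine-Gordon model in Ref. [16]. We give a proof adapted to the uniform bound (4).

For a square $B$, let $F_B$ be its free energy divided by $T$, as a function of the boundary bond variables, counting half of the boundary energy. Let $j_B$ and $h_B$ be its gradient and Hessian under a uniform twist. By gauge invariance, this twist may be applied to the boundary alone. If $B$ is tiled by squares $B'$, then

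$$j_B=\mathbb E\Big(\sum j_{B'}\,\Big|\,\partial B\Big),\qquad h_B=\mathbb E\Big(\sum h_{B'}\,\Big|\,\partial B\Big)-\operatorname{Cov}\Big(\sum j_{B'}\,\Big|\,\partial B\Big). \tag{21}$$

Thus (4) gives $h_B\le\varepsilon r^2$ for all sides $r=2^lR$ and all boundary values. Here $\varepsilon=\tilde O(\beta^2f)$, which is as small as we please in the range of Theorem 2.

Take any sequence of tori and twists. Average the laws of $v$ over translations, and pass to a subsequential limit $\mu$. It is a translation invariant Gibbs state. Along that subsequence, tiling gives

$$\limsup\beta\Upsilon\le r^{-2}\,\mathbb E_\mu h_B^{11}$$

for each such $r$. By (21) the right side decreases with $r$. Suppose that its limit is $2h_0>0$.

Given $\eta_0>0$, choose a side $\ell$ at which it is within $\eta_0$ of this limit, and call the squares of side $\ell$ *blocks*. Decompose $\mu$ into Gibbs states ergodic under block translations [17]. In each of them, (21) shows that

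$$\mathcal V(r)=r^{-2}\,\mathbb E\operatorname{Var}\Big(\sum_{\text{blocks in }B}j^1_{B'}\,\Big|\,\partial B\Big)$$

increases with $r$. The average of its limit over the components is at most $\eta_0$.

Put $\bar h=\ell^{-2}\mathbb Eh_{B'}$. The components with $\bar h^{11}\ge h_0$ have weight at least $h_0/\varepsilon$. We may therefore fix one with

$$\bar h^{11}\ge h_0,\qquad \mathcal V(r)\le\eta_0\varepsilon/h_0\ \text{ for all }r. \tag{22}$$

We insert a vortex at a random address. Take independent fair signs $\sigma_0,\dots,\sigma_K$, and set

$$r_i=32^{K-i}\ell,\qquad x_0=(\tfrac12,\tfrac12),\qquad x_i=x_{i-1}+\sigma_ir_ie_2 .$$

Let $\chi_0$ be a smooth cutoff that is $1$ for $|y|\le4$ and $0$ for $|y|\ge8$. Define

$$X(y)=x_0+\sum_{i=1}^K\chi_0\Big(\frac{y-x_{i-1}}{r_i}\Big)(x_i-x_{i-1}),\qquad \phi(y)=\arg(y-X(y))-\arg(y-x_0).$$

The angle $\phi$ has compact support, with a vortex at $x_K$ and an antivortex at $x_0$. Its first and second derivatives are $\lesssim d^{-1}$ and $\lesssim d^{-2}$, where $d$ is the distance to the nearer of these points.

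Keep only the variables on block boundaries. They form a Gibbs field with Hamiltonian $\sum F_{B'}$. Rotate their phases by $\sigma_0\phi$, taking $v$ to $v'$. The relative entropy of the new law with respect to the old is $\mathbb E\sum[F_{B'}(v')-F_{B'}(v)]$.

Averaging over $\sigma_0$ cancels the terms linear in $\phi$. The quadratic terms are at most $C\varepsilon\int_{d>\ell}|\nabla\phi|^2$, plus errors $C_\ell d^{-3}$ per block. The blocks at the two cores contribute $C_\ell$. The mutual information between the signs and $v'$ is at most this averaged relative entropy, so

$$I\le C\varepsilon K+C_\ell. \tag{23}$$

On the other hand, the signs can be read from $v'$. For $i\ge2$, let $B$ be the square of side $32r_i$ centered at the lattice site $x_{i-1}-x_0$. Given $\sigma_0,\dots,\sigma_{i-1}$, the rotation on $\partial B$ is known. We can therefore compute

$$\mathcal O=\sum_{\text{blocks in }B}j^1_{B'}(v')-j_B^1(v).$$

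By (21) and (22), $\mathcal O$ differs from $\sum[j^1_{B'}(v')-j^1_{B'}(v)]$ by an error with mean square $\lesssim r_i^2\eta_0\varepsilon/h_0$.

Taylor expansion, with total remainder $C_\ell\ln r_i$, and the mean ergodic theorem show that this last sum is

$$\sigma_0\Big(\bar h\int_B\nabla\phi\Big)_1+o(r_i)$$

in $L^1$. The error is uniform in $K$ and the signs, because the rescaled gradients form a precompact family in $L^1(B)$.

By Stokes' theorem, $\int_B\nabla\phi$ equals $(2\pi(x_K-x_{i-1})_2,\,0)$ plus a known boundary term. Moreover $|x_K-x_i|\le r_i/31$. Chebyshev's inequality now shows that $\mathcal O$ determines $\sigma_i$ with error probability at most $C\eta_0\varepsilon/h_0^3+o(1)$.

Choose $\eta_0$ so that this is below $1/10$ for all large $r_i$. All but a bounded number of the signs then contribute at least $1/3$ to $I$, by Fano's inequality and the chain rule. For $C\varepsilon<1/3$ and $K\to\infty$, this contradicts (23).

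Hence $\limsup\Upsilon\le0$, uniformly in the twist. As a function of the total twist $x=La_1$, $F$ is $2\pi$-periodic and has $F''=\beta\Upsilon\le o(1)$. It follows that $Z(x)/Z(0)\to1$ uniformly for real $x$. Since

$$|Z(x+iy)|\le Z(x)\exp\big[\beta L^2(\cosh(y/L)-1)\big],$$

Vitali's theorem gives convergence of the derivatives as well. Thus $\Upsilon\to0$, which proves Theorem 2. ∎

These results can be compared with the law $T_p\propto f$ seen in the Coulomb gas [2] and expected for the XY model [3]. Theorem 1 shows that the stiffness has collapsed on that scale, up to logarithms. For example, $\Upsilon\le1/\lambda$ at $T=\lambda^{\alpha+1}f$. Exact vanishing is proved only above $\lambda^\alpha\sqrt f$, because the last argument needs $\Upsilon\ll T$. The core barrier does not enter, since the cores are displaced by whole lattice spacings. Our constants are not suited to a numerical comparison at $f=1/56$, and the proof says nothing about orientational order.

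The limit $f\to0$ at fixed $T$ is not settled here. In that limit thermal vortex pairs outnumber the vortices induced by the field, so Lemma 2 fails and the pairs would have to be integrated out first. Our temperature range closes only as an inverse power of $\ln(1/f)$, while its lower end falls as a power of $f$.

In conclusion, for every sufficiently small $f$ the cosine XY model has a low temperature interval in which its helicity modulus is exactly zero. The lowest temperature at which the stiffness vanishes is at most $\sqrt f\,\ln^\alpha(1/f)$, and so tends to zero with the field.

---

[1] S. Teitel and C. Jayaprakash, Phys. Rev. Lett. **51**, 1999 (1983).

[2] M. Franz and S. Teitel, Phys. Rev. Lett. **73**, 480 (1994); Phys. Rev. B **51**, 6551 (1995).

[3] S. A. Hattel and J. M. Wheatley, Phys. Rev. B **51**, 11951 (1995), cond-mat/9502055.

[4] V. Alba, A. Pelissetto and E. Vicari, arXiv:0712.0267.

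[5] J. Fröhlich and T. Spencer, Commun. Math. Phys. **81**, 527 (1981).

[6] OpenAI, *BKT universality for height and planar spin fields*, preprint (2026).

[7] N. D. Mermin, Phys. Rev. **171**, 272 (1968). For a recent use of the displacement Ward identity, see J. Boursier and T. Leblé, arXiv:2611.17174.

[8] M. Biskup and R. Kotecký, Probab. Theory Relat. Fields **139**, 1 (2007).

[9] T. Funaki and H. Spohn, Commun. Math. Phys. **185**, 1 (1997).

[10] J. G. Conlon and T. Spencer, Commun. Math. Phys. **325**, 1 (2014).

[11] S. Armstrong and S. Serfaty, Ann. Probab. **49**, 46 (2021).

[12] H. J. Brascamp and E. H. Lieb, J. Funct. Anal. **22**, 366 (1976). For a density $e^{-\mathcal H}$ with $\operatorname{Hess}\mathcal H\ge\mathsf M>0$, the covariance is at most $\mathsf M^{-1}$.

[13] R. Hardt, D. Kinderlehrer and F.-H. Lin, Commun. Math. Phys. **105**, 547 (1986).

[14] T. Richthammer, Commun. Math. Phys. **274**, 81 (2007).

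[15] J. M. Kosterlitz and D. J. Thouless, J. Phys. C **6**, 1181 (1973); D. R. Nelson and J. M. Kosterlitz, Phys. Rev. Lett. **39**, 1201 (1977).

[16] D. Bhattacharya, arXiv:2611.29024.

[17] H.-O. Georgii, *Gibbs Measures and Phase Transitions* (de Gruyter, 1988), Chap. 14.
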